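\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist{nosep,topsep=1ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\heads}{\mathrm{heads}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Few}{\mathrm{Few}}
\newcommand{\eps}{\varepsilon}

\title{Almost Optimal Sensitivity Oracle for (s,t)-mincut\\ under Any Constant Number of Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed multi-graph on $n$ vertices whose $(s,t)$-mincut has capacity $\lambda\ge1$. We study data structures that report a mincut after the failure of any $f$ edges, for an arbitrary constant $f$, and obtain two results.

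\noindent\textbf{1. Oracle for (s,t)-mincut:} For every $\eps>0$, there is an $O(\lambda n^{1+\eps})$ space oracle that reports the new $(s,t)$-mincut capacity in polylogarithmic time. For $\lambda\le n$, this is within a factor $n^{\eps}$ of the $\Omega(\lambda n)$ lower bound, which holds already for two failures. For $f\ge3$, earlier oracles with fast queries need space that is either quadratic in $n$ [Choudhary, Kumar, and Saggi, 2026] or exponential in $\lambda$ [Ahi et al., 2025]. The latter work asked whether a polynomial dependence on $\lambda$ is possible.

\noindent\textbf{2. Oracle for all sinks:} For every constant $k$, there is a near-linear space oracle that, given any vertex $v$ and any $f$ failed edges, reports an $(s,v)$-mincut in polylogarithmic time whenever its capacity is at most $k$.

\noindent Both oracles always answer correctly. They rest on a method for locating the edges of a small cut in the residual graph without searching that graph.
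\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a directed multi-graph with $n$ vertices, unit edge capacities, a source $s$, and a sink $t$. An \emph{$(s,t)$-cut} is a set $S\subset V$ that contains $s$ and not $t$. Its capacity $c(S,G)$ is the number of edges leaving it. We write $\lambda$ for the least capacity of an $(s,t)$-cut. A basic question about a network is how this number changes when a few links fail.

\begin{definition}[$f$-edge sensitivity oracle]
An $f$-edge sensitivity oracle for $(s,t)$-mincut is a data structure that, given any set $F$ of at most $f$ edges, reports the capacity of an $(s,t)$-mincut in $G-F$.
\end{definition}

Baswana, Bhanja, and Roy \cite{BBR25} studied $(s,t)$-cuts of near-minimum capacity with two aims. The first was to compute a second $(s,t)$-mincut quickly. Their reduction to global mincut, combined with \cite{FLSW26}, now does this in almost linear time. The second was to bring the space of sensitivity oracles below $n^2$. They treated two edge updates, as a step toward any number of them. We determine the space needed to answer queries quickly under any constant number of failures, up to a factor $n^{\eps}$.

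\subsection{Oracle for (s,t)-mincut: Almost Optimal Space}
One failure can be handled in $O(n)$ space using the structure of Picard and Queyranne \cite{PQ80}. For two failures, Baswana, Bhanja, and Pandey \cite{BBP23} gave an $O(n^2)$ space oracle, which is optimal as a function of $n$ alone \cite{Bha25}. Two works go below this bound. For simple undirected graphs, the oracle of \cite{BBR25} takes $O(n\sqrt\lambda)$ space, and a query takes $O(n\sqrt\lambda)$ time. For directed graphs, Ahi, Choudhary, Pande, Pushpraj, and Saggi \cite{ACPPS25} achieve $O(\lambda n)$ space with constant query time. They also prove an $\Omega(\lambda n)$ lower bound for all $\lambda\le n$.

For three or more failures the known bounds are much weaker (Table~\ref{tab}). The oracle of \cite{ACPPS25} has space and query time exponential in $\lambda$, and its authors leave a polynomial dependence on $\lambda$ as an open problem. The Monte Carlo oracle of Choudhary, Kumar, and Saggi \cite{CKS26} has fast queries, but its space is quadratic in $n$ however small $\lambda$ is. We obtain space linear in $\lambda$, and query time independent of $\lambda$.

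\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
Graphs & Failures & Space & Query time & Reference\\
\hline
directed & $2$ & $O(n^2)$ & $O(1)$ & \cite{BBP23}\\
simple undirected & $2$ & $O(n\sqrt\lambda)$ & $O(n\sqrt\lambda)$ & \cite{BBR25}\\
directed & $2$ & $O(\lambda n)$ & $O(1)$ & \cite{ACPPS25}\\
directed & $f$ & $2^{\mathrm{poly}(\lambda)}n\log n$ & $2^{\mathrm{poly}(\lambda)}\log n$ & \cite{ACPPS25}\\
directed & $f$ & $\tO(n^2)$ & $\tO(1)$ & \cite{CKS26}\\
directed & $f$ & $O(\lambda n^{1+\eps})$ & $\tO(1)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Sensitivity oracles for $(s,t)$-mincut, for constant $f$. $\tO(\cdot)$ hides polylogarithmic factors.}
\label{tab}
\end{table}

\begin{theorem}[Sensitivity oracle for $(s,t)$-mincut]\label{thm:main}
Fix an integer $f\ge1$ and $0<\eps\le1$. For every directed multi-graph $G$ on $n$ vertices with $(s,t)$-mincut capacity $\lambda\ge1$, there is an $f$-edge sensitivity oracle that occupies $O(\lambda n^{1+\eps})$ space and has worst-case query time $(\log n)^{O(f^4+f^2/\eps)}$. It also reports an $(s,t)$-mincut of $G-F$, as a vertex set in $\tO(n)$ time or as an edge set in $\tO(\lambda)$ time. The oracle is always correct and can be built in expected polynomial time.
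\end{theorem}

\begin{remark}
The proof with $\eps=1/\sqrt{\log n}$ gives $\lambda n^{1+o(1)}$ space and $n^{o(1)}$ query time. Undirected graphs are covered by replacing each edge with two opposite edges and doubling $f$. The exponent of the preprocessing time depends on $f$.
\end{remark}

\begin{remark}
The oracles of \cite{BBP23,BBR25,CKS26} also support insertions. In directed graphs this is impossible within our space bound. Take the edge $(s,t)$ together with a disjoint bipartite graph directed from left to right. Inserting $(s,u)$ and $(v,t)$, for a left vertex $u$ and a right vertex $v$, raises the mincut exactly when $(u,v)$ is an edge. So two insertions require $\Omega(n^2)$ bits even for $\lambda=1$.
\end{remark}

\subsection{Oracle for All Sinks: Small Mincuts in Near-Linear Space}
Ahi et al.\ \cite{ACPPS25} also ask whether their oracles extend to the single-source setting, where the sink is part of the query. Linear space is known there for reachability under two failures \cite{Cho16}, and for mincuts in undirected graphs under one failure \cite{BPP26}. For general $f$, one can search a sparse subgraph at query time \cite{BCR16,BCDW24} or use quadratic space \cite{CKS26}. Our main subroutine answers the question for bounded capacities.

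\begin{theorem}[Oracle for all sinks]\label{thm:sinks}
Fix integers $f\ge1$ and $k\ge0$. For every directed multi-graph $G$ on $n$ vertices with a source $s$, an $\tO(n)$ space data structure with the following property can be built in deterministic polynomial time. Given $v\ne s$ and a set $F$ of at most $f$ edges, it returns in $\tO(1)$ time the edges of an $(s,v)$-mincut of $G-F$, or reports that its capacity exceeds $k$.
\end{theorem}

\paragraph*{Related techniques:} We start from the fact, central to \cite{BBR25}, that a cut of capacity $\lambda+\Delta$ has capacity $\Delta$ in the residual graph. Lowering a cut by reversing a path is familiar from local cut algorithms \cite{CHILP17}. Preparing a few modified graphs, one of which suits an unknown cut, is the idea of flow-augmentation \cite{KKPW22}. Anand, Saranurak, and Wang \cite{ASW26} recently gave a rooted version of it, and used it to test in $n^{1+o(1)}$ space whether $G-F$ is strongly connected. Our tight sets and closest sets are variants of notions in \cite{Mar06,KW20}, and our breadth bounds are anti-isolation lemmas in the sense of \cite{PW18}. We also use a separator hierarchy in the style of \cite{LPS25,HSW25}, and the random-order lists of Cohen \cite{Coh97}. Apart from textbook facts, the only result we import is Theorem~\ref{thm:bfp}.

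\section{Organization of this Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. Complete proofs follow in the appendices. Appendix~\ref{sec:basic} establishes properties of cuts. Appendix~\ref{sec:rooted} proves Theorem~\ref{thm:sinks}. Appendices~\ref{sec:tables}--\ref{sec:final} prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
All graphs are directed multi-graphs. We assume $|E|=n^{O(1)}$ and measure space in words. Hidden constants may depend on $f$, $k$, and $\eps$. An edge is specified by an identifier and its endpoints, and a reversed edge counts as a new edge. We use the following notation for a graph $H$.
\begin{itemize}
\item $\Reach_H(A)$ is the set of vertices reachable from $A$, including $A$.
\item An edge set $Z$ \emph{separates} $A$ from $Y$ in $H$ if $\Reach_{H-Z}(A)\cap Y=\emptyset$.
\item $\delta^-_H(X)$ and $\delta^+_H(X)$ are the sets of edges entering and leaving $X$, and $d_H(X)=|\delta^-_H(X)|$.
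\item A \emph{$(Z,Y)$-walk} is a walk that begins with an edge of $Z$ and ends in $Y$.
\item A \emph{dyadic interval} is a set of integers of the form $[a2^h,(a+1)2^h)$.
\end{itemize}

Fix $\lambda$ edge-disjoint simple $(s,t)$-paths $P_1,\dots,P_\lambda$ in $G$. We call them \emph{flow paths} and call their edges \emph{flow edges}. The \emph{residual graph} $R$ is obtained from $G$ by reversing all flow edges. Each flow path leaves an $(s,t)$-cut $S$ once more than it enters. Hence, for every $F\subseteq E$,
\begin{equation}\label{eq:res}
c(S,G-F)=\lambda+|\delta^+_R(S)\setminus F|-|\{\text{flow edges of $F$ that leave $S$}\}|.
\end{equation}

\begin{definition}[Tight set]
A vertex set $X\supseteq Y$ is \emph{$Y$-tight} in $H$ if $d_H(X')>d_H(X)$ whenever $Y\subseteq X'\subsetneq X$.
\end{definition}

\begin{definition}[Closest set and frontier]
An edge set $Z$ is \emph{$Y$-closest} in $H$ if it is the only set of at most $|Z|$ edges that meets every $(Z,Y)$-walk. It is an \emph{$(A,Y)$-frontier} if, in addition, it separates $A$ from $Y$ and the tails of its edges lie in $\Reach_{H-Z}(A)$.
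\end{definition}

\begin{definition}[Breadth]
A family $\mathcal A$ of sets \emph{isolates} a set $K$ if for each $x\in K$ some $A\in\mathcal A$ satisfies $A\cap K=\{x\}$. The \emph{breadth} of $\mathcal A$ is the largest size of a set that it isolates.
\end{definition}

The next theorem is due to Bansal, Choudhary, Dhanoa, and Wardhan. The case $\Lambda=1$ is due to Baswana, Choudhary, and Roditty \cite{BCR16}.

\begin{theorem}[\cite{BCDW24}]\label{thm:bfp}
Let $\Lambda,\kappa\ge1$ be integers. Every directed graph $H$ with $N$ vertices and a source $s$ has a spanning subgraph $H'$ with at most $\Lambda2^\kappa N$ edges and the following property. For every vertex $v$ and every set $\Phi$ of at most $\kappa$ edges, the maximum $(s,v)$-flow values in $H-\Phi$ and $H'-\Phi$ are equal or are both at least $\Lambda$.
\end{theorem}

\section{An Overview of Our Results and Techniques}\label{sec:overview}
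Suppose we guess which failed flow edges leave the new mincut. By \eqref{eq:res}, it remains to separate $s$ and their tails from $t$ and their heads, using at most $f$ edges of $R$. For arbitrary tails and heads, this includes all-pairs reachability. However, we may assume that the tails can be ordered so that each one ends a subpath of a flow path whose first vertex is reached from $s$ or from earlier tails. So we need two operations for such a subpath $A$, a target set $Y$, and a few deleted edges $\Phi$. One decides whether $A$ reaches $Y$ in $R-\Phi$. The other lists a few candidates for the next edge of the cut.

\subsection{A Fixed Source}
We first support both operations for a fixed source, in $\tO(n)$ space. The sink side $X$ of the cut we want is tight. Reversing a path that starts outside $X$ and ends inside $X$ lowers $d(X)$ and keeps $X$ tight. We prepare polylogarithmically many sets of paths so that, for every $X$, one set can be reversed with this effect.

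The reversal creates new sources, namely the parts of the paths that lie outside $X$. A breadth bound shows that they are covered by prefixes of a few vertex orders chosen in advance. So we let the source be a prefix of an order, and induct on $d(X)$.

\subsection{A Source on a Flow Path}
There are too many subpaths $A$ to build this structure for each of them. Instead we move the targets backward toward $A$, in $O(f/\eps)$ long steps. A step replaces a target by the set $T$ of vertices that feed it across a fixed boundary. It then keeps only a few representatives of $T$, which depend on $A$.

The space bound comes from the following fact (Lemma~\ref{lem:pieces}). Fix $T$, and consider the near-minimum cuts that arise in queries and almost avoid $T$. The vertices of flow paths that lie in these cuts are covered by $O(\lambda)$ subpaths \emph{in total}, each inside a single such cut. Each subpath can reach $T$ only through $O(f)$ vertices. So $\tO(\lambda)$ space suffices to store representatives of $T$ for every $A$. Only $\tO(n^{1+2\eps/3})$ sets $T$ are needed.

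{\small
\begin{thebibliography}{ACPPS25}
\bibitem[ACPPS25]{ACPPS25} M. Ahi, K. Choudhary, S. Pande, Pushpraj, and L. Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. arXiv:2512.00153, 2025.
\bibitem[ASW26]{ASW26} A. Anand, T. Saranurak, and B. Wang. Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.
\bibitem[BBP23]{BBP23} S. Baswana, K. Bhanja, and A. Pandey. Minimum+1 $(s,t)$-cuts and dual-edge sensitivity oracle. \emph{ACM Trans. Algorithms}, 2023.
\bibitem[BBR25]{BBR25} S. Baswana, K. Bhanja, and A. Roy. Faster algorithm for second $(s,t)$-mincut and breaking quadratic barrier for dual edge sensitivity for $(s,t)$-mincut. arXiv:2507.01366, 2025.
\bibitem[BCDW24]{BCDW24} S. Bansal, K. Choudhary, H. Dhanoa, and H. Wardhan. Fault-tolerant bounded flow preservers. arXiv:2404.16217, 2024.
\bibitem[BCR16]{BCR16} S. Baswana, K. Choudhary, and L. Roditty. Fault tolerant subgraph for single source reachability: generic and optimal. In \emph{STOC}, 2016.
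\bibitem[Bha25]{Bha25} K. Bhanja. Minimum+1 Steiner cut and dual edge sensitivity oracle: bridging gap between global and $(s,t)$-cut. In \emph{ICALP}, 2025.
\bibitem[BPP26]{BPP26} K. Bhanja, M. Parter, and A. Petruschka. Space-optimal sensitivity oracles for single-source mincuts. arXiv:2607.00894, 2026.
\bibitem[CHILP17]{CHILP17} S. Chechik, T. D. Hansen, G. F. Italiano, V. Loitzenbauer, and N. Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In \emph{SODA}, 2017.
\bibitem[Cho16]{Cho16} K. Choudhary. An optimal dual fault tolerant reachability oracle. In \emph{ICALP}, 2016.
\bibitem[CKS26]{CKS26} K. Choudhary, A. Kumar, and L. Saggi. Sensitivity oracles for matroid packing, matroid covering, and matching problems with applications. arXiv:2609.01283, 2026.
\bibitem[Coh97]{Coh97} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 1997.
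\bibitem[FLSW26]{FLSW26} H. Fleischmann, J. Li, T. Saranurak, and B. Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898, 2026.
\bibitem[HSW25]{HSW25} G. Hoppenworth, T. Saranurak, and B. Wang. Near-optimal fault-tolerant strong connectivity preservers. In \emph{FOCS}, 2025.
\bibitem[KKPW22]{KKPW22} E. J. Kim, S. Kratsch, M. Pilipczuk, and M. Wahlstr\"om. Directed flow-augmentation. In \emph{STOC}, 2022.
\bibitem[KW20]{KW20} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. \emph{J. ACM}, 2020.
\bibitem[LPS25]{LPS25} Y. Long, S. Pettie, and T. Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. In \emph{SODA}, 2025.
\bibitem[Mar06]{Mar06} D. Marx. Parameterized graph separation problems. \emph{Theor. Comput. Sci.}, 2006.
\bibitem[PQ80]{PQ80} J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Prog. Studies}, 1980.
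\bibitem[PW18]{PW18} M. Pilipczuk and M. Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory}, 2018.
\end{thebibliography}}

\appendix

\section{Tight Sets, Frontiers, and Breadth}\label{sec:basic}

\subsection{Tight Sets and Frontiers}

\begin{lemma}\label{lem:tight}
Let $X$ be $Y$-tight in $H$.
\begin{enumerate}
\item If no edge goes from $X\cap D$ to $X\setminus D$, then $X\cap D$ is $(Y\cap D)$-tight in $H[D]$.
\item Every vertex of $X$ reaches $Y$ in $H[X]$.
\item $\delta^-_H(X)$ is $Y$-closest.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e(B,C)$ count the edges from $B$ to $C$. Tightness says that $e(B,X\setminus B)>e(V(H)\setminus X,B)$ for every nonempty $B\subseteq X\setminus Y$. For $B\subseteq D$, passing to $H[D]$ keeps the left side and does not increase the right side. This proves (1). For (2), apply (1) with $D=\Reach_{H[X]}(x)$, and note that only the empty set is $\emptyset$-tight.

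For (3), let $Z'$ meet every $(\delta^-_H(X),Y)$-walk, with $|Z'|\le d_H(X)$. Let $X'$ be the set of vertices that reach $Y$ in $H[X]-Z'$. Every edge entering $X'$ belongs to $Z'$, whether or not its tail lies in $X$. Tightness gives $X'=X$, and so $Z'=\delta^-_H(X)$.
\end{proof}

\begin{lemma}\label{lem:closest}
The following assertions hold.
\begin{enumerate}
\item If $Z$ is $Y$-closest in $H$ and $Z_0,Z_1\subseteq Z$ are disjoint, then $Z_1$ is $Y$-closest in $H-Z_0$.
\item No proper subset of an $(A,Y)$-frontier separates $A$ from $Y$. A frontier remains a frontier in every subgraph that contains all walks from $A$ to $Y$.
\item Let $Z$ be an $(A,Y)$-frontier in $H-\Phi$, and let $X$ be the set of vertices that reach $Y$ in $H-\Phi-Z$. Then $Z\subseteq\delta^-_H(X)\subseteq Z\cup\Phi$, and $X$ is $(Y\cup(\heads(\Phi)\cap X))$-tight in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z'$ meet every $(Z_1,Y)$-walk of $H-Z_0$, with $|Z'|\le|Z_1|$. Then $Z'\cup(Z\setminus Z_1)$ meets every $(Z,Y)$-walk of $H$, so it equals $Z$. Hence $Z'=Z_1$.

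(2) Let $z$ be an edge of a frontier $Z$. Some $(Z,Y)$-walk avoids $Z\setminus\{z\}$, and it must begin with $z$. The tail of $z$ is reachable from $A$ avoiding $Z$. So $Z\setminus\{z\}$ does not separate. It also follows that all $(Z,Y)$-walks, and all walks from $A$ to tails of $Z$, are parts of walks from $A$ to $Y$. This gives the second statement.

(3) The tails of $Z$ lie outside $X$. So for $Y\subseteq X'\subseteq X$, the set $\delta^-_{H-\Phi}(X')$ meets every $(Z,Y)$-walk of $H-\Phi$. Hence it equals $Z$ or has more than $|Z|$ edges. For $X'=X$ it is a subset of $Z$, and so equals $Z$. For $X'\ne X$ it contains an edge outside $Z$, on a path from $X\setminus X'$ to $Y$, and so it is larger. Finally, if $X'$ contains $\heads(\Phi)\cap X$, then every edge of $\Phi$ that enters $X$ also enters $X'$.
\end{proof}

The next lemma lets us change the targets and shrink the graph without losing a frontier.

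\begin{lemma}\label{lem:move}
Let $Z$ be an $(A,Y_0)$-frontier in $H_0$. Let $H$ be a subgraph of $H_0$ containing $A$ and a set $Y$. Suppose that every set of at most $|Z|$ edges that separates $A$ from $Y$ in $H$ also separates $A$ from $Y_0$ in $H_0$. If $Z$ separates $A$ from $Y$ in $H$, then $Z$ is an $(A,Y)$-frontier in $H$.
\end{lemma}
\begin{proof}
Let $S=\Reach_{H-Z}(A)$. The set $\delta^+_H(S)\subseteq Z$ separates $A$ from $Y$ in $H$, and hence from $Y_0$ in $H_0$. By Lemma~\ref{lem:closest}(2), it equals $Z$. So all tails of $Z$ lie in $S$.

Let $Z'$ meet every $(Z,Y)$-walk of $H$, with $|Z'|\le|Z|$. Let $Z''$ consist of the edges of $Z'$ whose heads lie outside $S$. A walk from $A$ to $Y$ in $H$, taken from its last exit from $S$, is a $(Z,Y)$-walk, and it meets $Z''$. Hence $Z''$ separates $A$ from $Y_0$ in $H_0$. The tails of $Z$ are reachable from $A$ inside $S$, avoiding $Z''$. So $Z''$ meets every $(Z,Y_0)$-walk of $H_0$. Thus $Z''=Z$, and so $Z'=Z$.
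\end{proof}

\subsection{Families of Small Breadth}
Let $G^\circ$ be $G$ together with a reversed copy of each flow edge.

\begin{definition}[Admissible cut]
An $(s,t)$-cut $S$ is \emph{admissible} if $s$ reaches all of $S$ in $G^\circ[S]$, and $S=\Reach_{R-Z}(B)$ for some $Z$ and $B$ with $|Z|\le f$ and $|B|\le f+1$.
\end{definition}

There are polynomially many admissible cuts, and each has $|\delta^+_R(S)|\le f$.

\begin{lemma}\label{lem:breadth}
The following assertions hold.
\begin{enumerate}
\item Let $\sigma$ be a sequence of vertices of a graph $H$. The family of sets $\Reach_{H-\Phi}(A)$, where $A$ is a prefix of $\sigma$ and $|\Phi|\le\kappa$, has breadth at most $2^{\kappa+1}$.
\item The family of admissible cuts has breadth at most $\lambda2^{3f+1}$.
\item Let $\mathcal A$ have breadth $\beta$, and let $K$ be a multiset. If each element of $K$ lies in a member of $\mathcal A$ that contains at most $c$ other elements of $K$, then $|K|\le(2c+1)\beta$.
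\end{enumerate}
\end{lemma}
\begin{proof}
Consider any graph with a source, and with a sink $t^*$ that has no outgoing edges. Call an edge $g$ entering $t^*$ \emph{critical} if, after deleting some set of at most $\kappa$ edges, the maximum flow is at most $\Lambda$ and drops when $g$ is deleted too. We claim that the number $q$ of critical edges is at most $\Lambda2^\kappa$. Subdivide every edge, and model the deletion of an edge by deleting its first half. Let the resulting graph have $N$ vertices. Replace $t^*$ by $M$ copies with the same in-neighbors. The subgraph of Theorem~\ref{thm:bfp} must contain the second half of every critical edge at every copy. So $qM\le\Lambda2^\kappa(N+M)$ for all $M$, which proves the claim.

(1) Let $K$ be isolated. Add a new source $u_0$, a path $u_0,u_1,u_2,\dots$ of new vertices, and the edges $(u_i,\sigma_i)$. Add a sink $t^*$ with an edge from each vertex of $K$. One deletion on the new path selects a prefix. So all edges entering $t^*$ are critical for $\Lambda=1$ and $\kappa+1$ deletions.

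(2) Let $K$ be isolated. Add to $G^\circ$ a sink $t^*$, with $\lambda$ edges from $t$ and an edge $g_x$ from each $x\in K$. Fix $x$ and an admissible cut $S$ with $S\cap K=\{x\}$. At most $f$ flow edges enter $S$. So at most $\lambda+2f$ edges of $G^\circ$ leave $S$, and the set $\mathcal P$ of flow paths that leave $S$ exactly once has size at least $\lambda-f$.

Take a path from $s$ to $x$ in $G^\circ[S]$. If $\mathcal P\ne\emptyset$, let $w$ be its last vertex on a path of $\mathcal P$, say on $P$. Replace its part up to $w$ by the prefix of $P$ up to $w$, and remove $P$ from $\mathcal P$. We now have a path to $x$ inside $S$ that is edge-disjoint from $\mathcal P$, and $\lambda-f-1\le|\mathcal P|\le\lambda-1$. Delete the edges of $G^\circ$ that leave $S$ and do not lie on $\mathcal P$. There are at most $3f+1$ of them. The maximum $(s,t^*)$-flow is now $|\mathcal P|+1\le\lambda$. It drops when $g_x$ is deleted, as the cut $S$ shows. So every $g_x$ is critical.

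(3) Draw an arc from each element of $K$ to the other elements of its set. Out-degrees are at most $c$, so there is an independent set of size at least $|K|/(2c+1)$. Its elements are distinct, and $\mathcal A$ isolates it.
\end{proof}

\section{An Oracle for a Fixed Source}\label{sec:rooted}
In this appendix we prove the following theorem.

\begin{theorem}[Rooted oracle]\label{thm:rooted}
Fix $k\ge1$. Let $H$ be a graph on at most $n$ vertices with a source $g$. A data structure of size $|V(H)|(\log n)^{O(k^2)}$ can be built in polynomial time that, given a vertex set $Y$ and a set $\Phi$ of at most $k$ edges, does the following in $|Y|(\log n)^{O(k^3)}$ time.
\begin{enumerate}
\item It decides whether $g$ reaches $Y$ in $H-\Phi$.
\item It returns a set of edges that contains every $(\{g\},Y)$-frontier $Z$ of $H-\Phi$ with $|\Phi|+|Z|\le k$.
\end{enumerate}
\end{theorem}

\subsection{Covering Sets by Prefixes of Few Orders}
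View the indices $0,\dots,2^\ell-1$ as the leaves of a complete binary tree. A \emph{dyadic order} of the indices is obtained by choosing, at each internal node, which child comes first. Every dyadic interval is contiguous in such an order. A \emph{switch} of an index set $A$ is a pair $\{j,j+1\}$ of indices with exactly one member in $A$.

\begin{lemma}\label{lem:orders}
Let $\mathcal A$ be a family of index sets of breadth $\beta$, each with at most $q$ switches, where $q,\ell\ge1$. There is a collection of $\beta(2\ell)^{O(q)}$ dyadic orders such that the following hold for every $A\in\mathcal A$.
\begin{enumerate}
\item Each $j\in A$ precedes all indices outside $A$ in some order.
\item Each $j\notin A$ that is adjacent to an index of $A$ is the first index outside $A$ in some order.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{pattern} assigns a letter $\mathsf L$, $\mathsf R$, or $\mathsf O$ to each depth $0,\dots,\ell-1$, with at most $2q$ changes of letter. Let $j\in A$. At each depth, consider the ancestor of $j$ and its child $B$ that does not contain $j$. We say that $(A,j)$ \emph{fits} the pattern if, at every depth:
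\begin{itemize}
\item for $\mathsf L$, either $B$ is the right child or $B\subseteq A$;
\item for $\mathsf R$, either $B$ is the left child or $B\subseteq A$;
\item for $\mathsf O$, we have $B\cap A=\emptyset$.
\end{itemize}

Every pair $(A,j)$ fits some pattern. Indeed, as we descend to $j$, the number of switches inside the current node drops at no more than $q$ depths. At such a depth, use $\mathsf L$ if $j$ is in the left child and $\mathsf R$ otherwise. The other depths form at most $q+1$ ranges. If a range leads from a node $C$ to a node $C'$, then all switches inside $C$ are inside $C'$. So the part of $C$ to the left of $C'$ is contained in $A$ or disjoint from $A$, and the same holds on the right. Use $\mathsf L$ on the whole range if the left part is contained in $A$. Otherwise use $\mathsf R$ if the right part is contained in $A$, and $\mathsf O$ if it is not.

Fix a pattern, and let $K$ be the set of indices $j$ such that some $(A,j)$ fits it. Two indices of $K$ \emph{conflict} if their lowest common ancestor has letter $\mathsf O$. Pairwise conflicting indices are isolated by $\mathcal A$, so there are at most $\beta$ of them. Define $\chi=1$ at the leaves in $K$ and $\chi=0$ at the other leaves. At an internal node, let $\chi$ be the sum over the children for letter $\mathsf O$, and the maximum otherwise. By induction, the indices of $K$ below a node include $\chi$ pairwise conflicting ones, and can be colored with $\chi$ colors so that conflicting indices differ. Hence $\beta$ colors suffice.

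For each color, define an order as follows. Put the left child first at $\mathsf L$ and the right child first at $\mathsf R$. At $\mathsf O$, at most one child contains the color, and we put that child first. If $(A,j)$ fits and $j$ has this color, then everything before $j$ lies in $A$. This proves (1).

For (2), suppose $j-1\in A$; the other case is symmetric. Take the order given by (1) for $j-1$. Let $C$, at depth $d$, be the lowest common ancestor of $j-1$ and $j$. All indices before $C$ lie in $A$. Change the order so that right children come first at depth $d$ and left children come first at all greater depths. Then $j$ is first in $C$. Adding all such variants multiplies the number of orders by at most $2\ell+1$.
\end{proof}

\subsection{Reducing the Cut by One Edge}
An \emph{instance} is a triple $(H,\pi,k)$, where the \emph{ranking} $\pi$ assigns distinct ranks from $[1,n]$ to the vertices of $H$. For $1\le\theta\le n+1$, let $\pi_{<\theta}$ be the set of vertices of rank below $\theta$. Let $\low(v)$ be the least rank of a vertex that reaches $v$, and let $\low(Y)=\min_{v\in Y}\low(v)$. The value $\low$ never increases along an edge. The vertices with $\low(v)=i$, if there are any, are spanned by an out-tree rooted at the vertex of rank $i$. Fix these trees.

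\paragraph*{Construction of the children:} An instance with $k=0$ has no children. Suppose $k\ge1$. For every dyadic interval $J\subseteq[0,4n)$ with $|J|\ge2$, let $D=\{v:\low(v)\in J\}$. Consider the trees whose roots have ranks in the left half of $J$. Decompose them into heavy paths, attaching each light edge to the path below it. This partitions their edges into paths. Group the paths by light depth into $O(\log n)$ \emph{layers}. Each path starts at a root or on a path of an earlier layer. Its other vertices are called \emph{inner}.

For each layer, join its paths into a closed walk
\[Q=(w_0,e_1,w_1,\dots,e_{L-1},w_{L-1}),\]
where $w_0=w_{L-1}$ is one of these roots. We use new edges for the joins, each ending at $w_0$ or at the first vertex of a path. We pad $Q$ with new loops at $w_0$ so that $L=2^\ell=O(|D|)$. Every inner vertex of the layer occurs once on $Q$. Define the following graphs.
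\begin{itemize}
\item $H^+$ is $H[D]$ together with the new edges.
\item $H^\pm$ is $H^+$ together with a reversed copy of each edge of $Q$.
\item For $0\le h<\ell$, the \emph{segments} are the parts of $Q$ from index $2a\cdot2^h$ to index $(2a+1)2^h$, for $a=0,1,\dots$. The graph $H_h$ is $H^+$ with all segments reversed.
\end{itemize}
Let $\mathcal A$ consist of those index sets $\{j:w_j\in\Reach_{H^\pm-\Phi}(\pi_{<\theta}\cap D)\}$, over all $\theta$ and $|\Phi|\le2k$, that have at most $2k$ switches. Its breadth is at most $2^{2k+1}$ by Lemma~\ref{lem:breadth}(1). So Lemma~\ref{lem:orders} gives $(\log n)^{O(k)}$ orders. Each order defines a ranking $\rho$ of $D$: rank the vertices of $Q$ by their first occurrence in the order, and put the other vertices last. We call these the \emph{rankings of $Q$}.

The children are the instances $(H_h,\pi|_D,k-1)$ and $(H_h,\rho,k-1)$, over all $J$, layers, $h$, and $\rho$.

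\medskip
For an index set $I$, the maximal intervals of $I$ are its \emph{runs}. The maximal intervals of its complement are its \emph{gaps}.

\begin{lemma}\label{lem:reduce}
Let $X$ be $Y$-tight in $H$ with $d_H(X)\le k$. Suppose $X\cap\pi_{<\theta}=\emptyset$ and $\low(Y)<\theta$. Let $J$ be the smallest dyadic interval containing $\low(Y)$ and $\theta$. Then $k\ge1$, and every walk from $\pi_{<\theta}$ to $X$ lies in $D$. Moreover, for some layer and some $h$, the set $I=\{j:w_j\in X\}$ has the following properties.
\begin{enumerate}
\item $I$ has at most $k$ runs and contains no multiple of $2^{h+1}$. All $w_j$ with $j\in I$ are inner.
\item $X\cap D$ is $(Y\cap D)$-tight in $H_h$, and $d_{H_h}(X\cap D)\le k-1$.
\item Call a gap \emph{live} if one of its vertices is reachable from $\pi_{<\theta}\cap D$ in $H[D\setminus X]$. Each index of a live gap precedes all of $I$ in some order. Each index of $I$ adjacent to a live gap is the first index of $I$ in some order.
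\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tight}(2), $\low(X)=\low(Y)$. So the values of $\low$ on a walk from $\pi_{<\theta}$ to $X$ lie in $[\low(Y),\theta)\subseteq J$. Such a walk exists and enters $X$, so $k\ge1$.

The left half of $J$ contains $\low(Y)$ and lies below $\theta$. So $X$ meets its trees but contains none of their roots. Take the first layer with a path that meets $X$. All paths of this layer start outside $X$. Hence only inner vertices of $Q$ lie in $X$, and no new edge enters $X$. Each run begins at the head of an edge of $\delta^-_H(X)$, so there are at most $k$ runs. We have $I\ne\emptyset$ and $0\notin I$. Let $h$ be largest such that $I$ contains a multiple of $2^h$. This gives (1).

By Lemma~\ref{lem:tight}(1), $X\cap D$ is $(Y\cap D)$-tight in $H[D]$, and hence in $H^+$. All segments start outside $X$, and at least one ends in $X$. So for every $X'\subseteq X\cap D$,
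\[d_{H_h}(X')=d_{H^+}(X')-(\text{number of segments that end in }X').\]
The decrease is largest for $X'=X\cap D$, where it is at least one. This gives (2).

Let $\Phi$ be the set of edges of $H^\pm$ that enter $X$. Since $Q$ leaves $X$ at most $k$ times, $|\Phi|\le2k$. Let $A$ be the index set defined by $\theta$ and $\Phi$. It is disjoint from $I$. Since $H^\pm$ contains $Q$ in both directions, $A$ is a union of gaps that includes all live gaps. So $A\in\mathcal A$, and (3) follows from Lemma~\ref{lem:orders}.
\end{proof}

\subsection{Three Query Procedures}
Each procedure runs on an instance $(H,\pi,k)$, and each proof is by induction on $k$. A call with an empty target set returns nothing.

\paragraph*{Procedure \textsc{First}$(Y)$:} Output the vertex of rank $\low(Y)$. For every $J$ whose left half contains $\low(Y)$, every layer, and every $h$, also output \textsc{First}$(Y\cap D)$ in the child $(H_h,\pi|_D,k-1)$.

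\begin{lemma}\label{lem:first}
If $X\ne\emptyset$ is $Y$-tight and $d_H(X)\le k$, then \textsc{First}$(Y)$ contains the vertex $x\in X$ of least rank.
\end{lemma}
\begin{proof}
Put $\theta=\pi(x)$. We have $\low(Y)\le\low(x)\le\theta$. If $\low(Y)=\theta$, then $x$ is output directly. Otherwise apply Lemma~\ref{lem:reduce}. We have $x\in D$, so the child given by part (2) outputs $x$.
\end{proof}

\paragraph*{Procedure \textsc{List}$(\theta,Y)$:} If $\low(Y)\ge\theta$ or $k=0$, return nothing. Otherwise let $J$ be as in Lemma~\ref{lem:reduce}, and do the following for every layer and every $h$.
\begin{enumerate}
\item Output \textsc{List}$(\theta,Y\cap D)$ in $(H_h,\pi|_D,k-1)$.
\item For every ranking $\rho$ of $Q$, compute \textsc{First}$(Y\cap D)$ in $(H_h,\rho,k-1)$. For each inner vertex $w_j$ returned, output $e_j$, and output \textsc{List}$(\rho(w_j),Y\cap D)$ in the same child.
\end{enumerate}
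Edges that do not belong to $H$ are discarded from the output.

\begin{lemma}\label{lem:list}
Let $X$ be $Y$-tight with $d_H(X)\le k$ and $X\cap\pi_{<\theta}=\emptyset$. Then \textsc{List}$(\theta,Y)$ contains every edge $e\in\delta^-_H(X)$ whose tail is reachable from $\pi_{<\theta}$ by a path that avoids $X$.
\end{lemma}
\begin{proof}
The existence of $e$ gives $\low(Y)=\low(X)<\theta$. Take the layer and $h$ of Lemma~\ref{lem:reduce}. The path and $e$ lie in $H[D]$. If $e=e_j$ lies on $Q$, then $j$ is adjacent to a live gap. So $w_j$ is the first vertex of $X\cap D$ in some ranking $\rho$. By Lemma~\ref{lem:first}, Step 2 outputs $e$.

Otherwise $e$ enters $X\cap D$ in $H_h$. If the path uses no edge of $Q$, Step 1 outputs $e$. If it does, let $e_j$ be the last one. Then $j$ lies in a live gap, so $w_j$ precedes $X\cap D$ in some ranking $\rho$. Step 2 finds the first vertex $x$ of $X\cap D$ in $\rho$. The set $\rho_{<\rho(x)}$ avoids $X$ and contains $w_j$, and the rest of the path is present in $H_h$. So the recursive call outputs $e$.
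\end{proof}

The last procedure decides whether a set $\Phi$ of at most $k$ edges separates $\pi_{<\theta}$ from a vertex $v$. For a dyadic interval $B$ of indices of $Q$, let $\theta_\rho(B)=1+\max_{j\in B}\rho(w_j)$.

\paragraph*{Procedure \textsc{Separates}$(\theta,\Phi,v)$:} If $\low(v)\ge\theta$, return true. Otherwise try all of the following choices.
\begin{itemize}
\item A nonempty $\Phi_0\subseteq\Phi$ such that all vertices of $Y=\{v\}\cup\heads(\Phi_0)$ have $\low$ below $\theta$. Let $J$ be the smallest dyadic interval containing $\low(Y)$ and $\theta$. Then $Y\subseteq D$.
\item A layer and a value $h$.
\item An index set $I$ with at most $k$ runs. Both ends of each run must be indices of inner vertices returned by \textsc{First}$(Y)$ in children $(H_h,\rho,k-1)$.
\end{itemize}
Let $\Phi'$ consist of the edges of $\Phi_0$ that are present in $H_h$, and the reversals of the segment edges $e_j$ with $j-1\in I$ and $j\notin I$. Return true if some choice passes all three tests below, and false otherwise.
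\begin{enumerate}[label=(T\arabic*)]
\item $|\Phi'|\le k-1$, the set $I$ contains no multiple of $2^{h+1}$, and $e_x\in\Phi_0$ for the first index $x$ of each run.
\item \textsc{Separates}$(\theta,\Phi',u)$ holds in $(H_h,\pi|_D,k-1)$ for all $u\in Y$.
\item For each maximal dyadic interval $B$ of indices disjoint from $I$, there is a ranking $\rho$ of $Q$ such that \textsc{Separates}$(\theta_\rho(B),\Phi',u)$ holds in $(H_h,\rho,k-1)$ for all $u\in Y$.
\end{enumerate}

\begin{lemma}\label{lem:sep}
The procedure returns true if and only if $\Phi$ separates $\pi_{<\theta}$ from $v$ in $H$.
\end{lemma}
\begin{proof}
This is clear if $\low(v)\ge\theta$, so assume $\low(v)<\theta$.

Suppose a choice passes. Let $S$ be the set reachable in $H_h-\Phi'$ from $(\pi_{<\theta}\cap D)\cup\{w_j:j\notin I\}$. By (T2) and (T3), $S\cap Y=\emptyset$. Consider an index $j\in I$ on a segment, and let $x$ be the first index of its run. The segment starts outside $I$, so it contains $x$. Its reversal leads from $w_j$ to $w_x\in Y$ and avoids $\Phi'$. Hence $w_j\notin S$.

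Now suppose an edge of $H[D]-\Phi$ leaves $S$. It is not present in $H_h-\Phi'$, so it is a segment edge $e_j$. Since $w_j\notin S$, we have $j\in I$. Since $w_{j-1}\in S$, the previous paragraph gives $j-1\notin I$. Then $e_j\in\Phi_0$ by (T1), a contradiction. All walks from $\pi_{<\theta}$ to $v$ lie in $D$, so $\Phi$ separates.

Conversely, suppose $\Phi$ separates. Let $S=\Reach_{H-\Phi}(\pi_{<\theta})$ and $\Phi_0=\delta^+_H(S)$. This is a permitted choice of $\Phi_0$. Let $X$ be the set of vertices that reach $Y$ in $H-\Phi_0$. Then $X\cap S=\emptyset$ and $\delta^-_H(X)=\Phi_0$. A set $X'$ with $Y\subseteq X'\subsetneq X$ is entered by all of $\Phi_0$ and by at least one more edge. So $X$ is $Y$-tight.

Take the layer, $h$, and $I$ of Lemma~\ref{lem:reduce}. Each gap ends at $w_{L-1}\in\pi_{<\theta}$ or at the tail of an edge of $\Phi_0$, so each gap is live. By Lemma~\ref{lem:reduce}(3) and Lemma~\ref{lem:first}, the procedure tries $I$. For this choice $\Phi'=\delta^-_{H_h}(X\cap D)$, so (T1) and (T2) hold. For (T3), take an order in which some index of $B$ precedes $I$. Since $B$ is contiguous in that order, all of $B$ precedes $I$. So $\rho_{<\theta_\rho(B)}$ avoids $X$, and $\Phi'$ separates it from $Y$.
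\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Give $g$ rank $1$, and build all descendants of $(H,\pi,k)$. For each instance store the ranks, the values $\low$, the walks $Q$, and the numbers $\theta_\rho(B)$. No other edges are stored. A vertex of an instance lies in $(\log n)^{O(k)}$ children, and the depth is $k$. This gives the space bound. Each family $\mathcal A$ can be enumerated in polynomial time.

For (1), call \textsc{Separates}$(2,\Phi,v)$ for every $v\in Y$. For (2), call \textsc{List}$(2,Y\cup Y')$ for every $Y'\subseteq\heads(\Phi)$. This is correct by Lemma~\ref{lem:closest}(3) and Lemma~\ref{lem:list}. \textsc{First} returns $(\log n)^{O(k)}$ vertices. So each procedure makes $(\log n)^{O(k^2)}$ direct recursive calls, and the recursion has depth $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sinks}]
Build the rooted oracle for $G$ and $s$ with parameter $f+k$. Let $X$ be the minimal sink side of an $(s,v)$-mincut of $G-F$. It is $\{v\}$-tight in $G-F$, so $Z=\delta^-_{G-F}(X)$ is $\{v\}$-closest. No proper subset of $Z$ separates $s$ from $v$, so $s$ reaches all tails of $Z$ in $G-F-Z$. Hence $Z$ is a frontier, and it lies in the returned set if $|Z|\le k$. Test all subsets of that set of size at most $k$, and report a smallest one that separates $s$ from $v$ in $G-F$.
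\end{proof}

\section{Representatives for All Subpaths of the Flow}\label{sec:tables}
Let $\hat R$ be obtained from $R$ by adding, for each vertex $v$, a \emph{copy} $\hat v$ and the edge $(\hat v,v)$. For $A\subseteq V$, let $\hat A$ be the set of copies of its vertices.

Fix a subgraph $H'$ of $\hat R$ that contains all copies, and a set $T\subseteq V(H')$. An admissible cut $S$ is \emph{$T$-avoiding} if $|(S\cup\hat S)\cap T|\le f$. A vertex is \emph{valid} if it lies in a $T$-avoiding cut.

\paragraph*{Construction of the pieces:} Scan each flow path from $s$ to $t$. Start a \emph{piece} at the first valid vertex not yet covered. Extend it to the longest subpath that is contained in a single $T$-avoiding cut. Repeat until all valid vertices of the path are covered.

\begin{lemma}\label{lem:pieces}
The total number of pieces on all flow paths is $O(\lambda)$.
\end{lemma}
\begin{proof}
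Let $K$ be the multiset of first vertices of pieces, omitting the first piece of each flow path. Let $S$ be $T$-avoiding. Pieces are maximal, so a subpath of $P_i$ inside $S$ contains the first vertex of at most one piece of $P_i$. If the subpath begins at $s$, this can only be the first piece. Every other maximal subpath inside $S$ begins at the head of a flow edge entering $S$. There are at most $f$ such edges on all flow paths together. So $S$ contains at most $f$ elements of $K$.

Every element of $K$ lies in some $T$-avoiding cut. Parts (2) and (3) of Lemma~\ref{lem:breadth} now give $|K|\le2f\lambda2^{3f+1}$.
\end{proof}

Choose one uniformly random order $\prec$ of $V(\hat R)$, to be shared by all pairs $(H',T)$. The \emph{leaders} of a set are its first $f+1$ elements in $\prec$, or all its elements if there are fewer.

\begin{lemma}[Table for $(H',T)$]\label{lem:table}
With probability $1-n^{-c}$, for any desired constant $c$, there is a table of size $O(\lambda\log n)$ with the following property. Given $i$ and the position of a vertex $y$ on $P_i$, it returns $O(\log n)$ vertices of $T$ in $O(\log n)$ time. If $y=s$ or $y$ is valid, these include the leaders of $T\cap\Reach_{H'-\Phi}(\hat A)$, for every subpath $A$ of $P_i$ starting at $y$ and every $|\Phi|\le f$.
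\end{lemma}
\begin{proof}
For a sequence $\sigma$ of vertices of $H'$, let $\Top(\sigma)$ consist of all leaders of the sets $T\cap\Reach_{H'-\Phi}(B)$, where $B$ is a prefix of $\sigma$ and $|\Phi|\le f$. For $T'\subseteq T$, call $x\in T'$ \emph{exposed in $T'$} if one of these sets contains $x$ and at most $f$ other vertices of $T'$. By parts (1) and (3) of Lemma~\ref{lem:breadth}, at most $q=(2f+1)2^{f+1}$ vertices are exposed in $T'$.

The $j$-th vertex of $T$ lies in $\Top(\sigma)$ exactly when it is exposed in the set of the first $j$ vertices. Reveal $\prec$ on $T$ from last to first. Given the later vertices, this event has probability at most $q/j$. Hence
\[\mathbb E\bigl[2^{|\Top(\sigma)|}\bigr]\le\prod_{j=1}^{2n}(1+q/j)\le(2n+1)^q.\]
By Markov's inequality and a union bound, all sets $\Top(\sigma)$ used below have size $O(\log n)$ with the stated probability.

For $y=s$, store $\Top(\sigma)$, where $\sigma$ lists the copies of the vertices of $P_i$ in path order. For each piece of $P_i$, fix a $T$-avoiding cut $S$ that contains it, and store:
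\begin{itemize}
\item the at most $f$ vertices of $(S\cup\hat S)\cap T$;
\item $\Top((x))$ for each head $x\in V(H')$ of an edge of $\delta^+_R(S)$;
\item $\Top(\sigma)$, where $\sigma$ lists the copies of the vertices of $P_i$ after the piece.
\end{itemize}
For $y\ne s$, the table finds the piece containing $y$ by binary search and returns its list. If there is no such piece, it returns nothing. The size bound follows from Lemma~\ref{lem:pieces}.

Let $y$ lie in a piece, and let $u$ be a leader of $T\cap\Reach_{H'-\Phi}(\hat A)$. Then $u$ is a leader of every subset of this set that contains $u$. The part of $\hat A$ after the piece is a prefix of $\sigma$. If this part reaches $u$, then $u\in\Top(\sigma)$. Otherwise $u$ is reached by a path from $\hat A\cap\hat S$. Either $u\in S\cup\hat S$, or the path uses an edge of $\delta^+_R(S)$, with head $x$ say. In the latter case $u\in\Reach_{H'-\Phi}(x)\subseteq\Reach_{H'-\Phi}(\hat A)$, and so $u\in\Top((x))$.
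\end{proof}

We shall use polynomially many tables, each computable in polynomial time by enumeration. We redraw $\prec$ until all of them meet their bounds. This is the only use of randomness.

\section{Moving the Targets toward the Source}\label{sec:sweep}
We now support the two operations of Section~\ref{sec:overview}.

\begin{theorem}[Sweep]\label{thm:sweep}
There is an $O(\lambda n^{1+\eps})$ space data structure for the following query. The input is a subpath $A$ of a flow path with first vertex $y$, a set $\Phi$ of at most $f$ edges of $R$, and a set $Y_0$ of at most $f+1$ vertices. It is promised that $y=s$, or that some admissible cut $S$ satisfies
\[y\in S,\qquad S\cap Y_0=\emptyset,\qquad\delta^+_R(S)\subseteq\Phi.\]
In $(\log n)^{O(f^3+f/\eps)}$ time, the structure decides whether $A$ reaches $Y_0$ in $R-\Phi$. It also returns a set of edges that meets every nonempty $(A,Y_0)$-frontier $Z$ of $R-\Phi$ with $|\Phi|+|Z|\le f$.
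\end{theorem}

No vertex of $S\cup\hat S$ reaches $Y_0$ in $\hat R-\Phi$. So the promise has the following consequence.
\begin{quote}
$(\ast)$ If all but at most $f$ vertices of $T$ reach $Y_0$ in $\hat R-\Phi$, then $y=s$ or $y$ is valid for $T$.
\end{quote}

\subsection{An Order of the Vertices}
We write SCC for strongly connected component.

\begin{lemma}\label{lem:separator}
In a strongly connected graph on a vertex set $C$, one can find in polynomial time a nonempty $U\subseteq C$ with two properties. After deleting $U$, every SCC has at most $|C|/2$ vertices. After deleting any $f$ or fewer edges instead, all but at most $f$ vertices of $U$ lie in one SCC.
\end{lemma}
\begin{proof}
Start with $U=C$, which has the first property. For $|\Phi|\le f$, let $C_\Phi$ be the SCC with more than $|C|/2$ vertices after deleting $\Phi$, or $\emptyset$ if there is none. While $|U\setminus C_\Phi|>f$ for some $\Phi$, replace $U$ by the smaller set $U'=(U\cap C_\Phi)\cup\heads(\Phi)$. An SCC left after deleting $U'$ uses no edge of $\Phi$. So it lies in $C_\Phi\setminus U$, or in another SCC of the graph without $\Phi$. In both cases it has at most $|C|/2$ vertices. Thus the first property is maintained, and it forces $U\ne\emptyset$.
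\end{proof}

\paragraph*{Construction of the blocks:} Process the SCCs of $R$ in topological order. To process an SCC $C$, find its set $U$, process the SCCs of $R[C\setminus U]$ in topological order, and then output $U$. This partitions $V$ into \emph{blocks} $U_1,\dots,U_N$. Let $C_i$ be the SCC that produced $U_i$, and let $U_0=\hat V$. Let $\hat R_\nu$ be the subgraph of $\hat R$ induced by $U_0\cup\dots\cup U_\nu$.

Each $C_i$ is a union of consecutive blocks ending with $U_i$. Any two sets $C_i$ are nested or disjoint, and each vertex lies in $O(\log n)$ of them. An edge from $U_i$ to an earlier block has its head in $C_i$.

\paragraph*{Windows:} Let $b=\lceil n^{\eps/3}\rceil$. A \emph{window} is a set $W=U_{\mu+1}\cup\dots\cup U_\nu$ such that, for some $h\ge0$, both $\mu$ and $\nu$ are multiples of $b^h$ and $0<\nu-\mu\le b^{h+1}$. Each block lies in $O(b^2/\eps)$ windows. Every range of blocks of $V$ splits into $O(1/\eps)$ windows. So a query can partition $V$ into $O(f/\eps)$ windows, each of which is a single block or contains no head of an edge of $\Phi$.

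\subsection{The Stages of a Window}
For each window we pass from $\hat R_\nu$ to $\hat R_\mu$ in $O(\log n)$ \emph{stages}. A stage replaces the current graph $H$ by a subgraph $H'$. It has a set of vertices called \emph{gates}. Each gate $g$ has a \emph{local graph} $H^g\subseteq H$, with the property that a walk of $H$ beginning with an edge of $H^g$ stays in $H^g$. For a set $V_g$ defined below, we store the rooted oracle of $H^g[V_g]$ with source $g$ and parameter $f$. The stages do not depend on the query.

\paragraph*{Block stages:} If $W$ is a single block, take that block. Otherwise take all blocks $U_i\subseteq W$ with $C_i\not\subseteq W$, in decreasing order of $i$. These sets $C_i$ all contain $U_\mu$, so they are nested and there are $O(\log n)$ of them.

In the stage of $U_i$, the graph $H'$ is obtained from $H$ by deleting all edges with tails in $U_i$. The gates are the vertices of $U_i$, and $H^g=H[C_i\cup W]$. No edge of $H$ leaves $C_i\cup W$, because the blocks taken before $U_i$ have lost their outgoing edges. Also, $H$ still contains $R[C_i]$.

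We store the table for $(H',U_i)$. For $w\in C_i\cup W$, we also store a set $\Few(w)$. A gate $g$ belongs to it if, after deleting some set of at most $f$ edges from $H$, the gate $g$ reaches $w$ and at most $f$ gates do. Parts (1) and (3) of Lemma~\ref{lem:breadth}, applied to the reverse of $H$, give $|\Few(w)|=O(1)$. If $g$ occurs in the table, let $V_g=C_i\cup W$. Otherwise let $V_g=\{g\}\cup\{w:g\in\Few(w)\}$.

\paragraph*{Final stage:} After the block stages, no edge of $H$ leaves $W$. If $W$ is a single block, no edge of $H$ has its tail in $W$. Let $H'=\hat R_\mu$. The gates are the vertices of $H'$. The graph $H^g$ consists of $H[W]$, the vertex $g$, and the edges from $g$ to $W$.

For $w\in W$, let $T(w)$ be the set of gates $g$ that reach $w$ in $H^g$. We store the table for $(H',T(w))$, and call it the table of $w$. Let $V_g$ consist of $g$ and all $w$ whose tables contain $g$. Only gates that occur in some table receive an oracle.

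\paragraph*{Space:} The windows have total size $\tO(b^2n)$. The sets $C_i\cup W$ of all block stages also have total size $\tO(b^2n)$, since each $U_i$ lies in $O(b^2/\eps)$ windows. So there are $\tO(b^2n)$ tables, each of size $\tO(\lambda)$. The sets $V_g$ with an oracle have total size $\tO(\lambda b^2n)$. We also store the position of every vertex on every flow path. By Theorem~\ref{thm:rooted}, the total space is $\tO(\lambda b^2n)=O(\lambda n^{1+\eps})$.

\subsection{The Query Algorithm}
Start with $H=\hat R$ and $Y=Y_0$. Go through the windows of the partition from last to first, and execute their stages. In each stage, form a set of \emph{candidate} gates as follows.
\begin{itemize}
\item In a block stage, take the answer of the table for $y$, and the sets $\Few(w)$ for $w\in Y\cap(C_i\cup W)$.
\item In a final stage, take the answers for $y$ of the tables of all $w\in Y\cap W$.
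\end{itemize}
Query the rooted oracle of each candidate $g$, with $Y$ and $\Phi$ restricted to its graph. Add the returned edges of $R$ to the output. \emph{Keep} $g$ if the oracle says that it reaches $Y$. There is one exception: if more than $f$ candidates pass this test in a block stage, keep only those that the table returned. The new target set $Y'$ consists of $Y\cap V(H')$ and the kept gates.

At the end, the graph consists of the copies and has no edges. Answer that $A$ reaches $Y_0$ if and only if $Y\cap\hat A\ne\emptyset$.

\paragraph*{Running Time:} A block stage adds $O(\log n)$ targets. A final stage multiplies their number by $O(\log n)$. There are $O(f/\eps)$ windows, so $|Y|\le(\log n)^{O(f/\eps)}$ throughout. Theorem~\ref{thm:rooted} gives the stated time.

\paragraph*{Correctness:} By construction, every target reaches $Y_0$ in $\hat R-\Phi$. Call a gate $g$ \emph{useful} if it reaches $Y$ in $H^g-\Phi$. Every kept gate is useful. The next lemma shows that enough useful gates are kept.

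\begin{lemma}\label{lem:gate}
Let $|\Phi\cup Z|\le f$. Suppose that, in some stage, a useful gate is reachable from $\hat A$ in $H'-\Phi-Z$. Then there is such a gate $g$ that is kept, and for which $V_g$ contains all walks from $g$ to $Y$ in $H^g-\Phi$.
\end{lemma}
\begin{proof}
Call a gate \emph{reached} if it is reachable from $\hat A$ in $H'-\Phi-Z$.

\emph{Block stage with at most $f$ useful gates.} Let $g$ be useful and reached. Let $w$ lie on a walk from $g$ to $Y$ in $H-\Phi$. Every gate that reaches $w$ in $H-\Phi$ is useful, so $g\in\Few(w)$. Hence $w\in V_g$. Taking $w\in Y$ shows that $g$ is a candidate. The exception does not apply, so $g$ is kept.

\emph{Block stage with more than $f$ useful gates.} By Lemma~\ref{lem:separator}, one SCC of $R[C_i]-\Phi$ contains all but at most $f$ gates. It contains a useful gate, so all its gates are useful. By $(\ast)$, the table returns the leaders of the set of reached gates. Either these are all the reached gates, or there are $f+1$ of them. In both cases one of them, $g$, is useful. Since $V_g=C_i\cup W$, it is kept.

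\emph{Final stage.} Let $g$ be the $\prec$-first gate that is useful and reached. Let $w\in W$ lie on a walk from $g$ to $Y$ in $H^g-\Phi$. All but at most $f$ gates of $T(w)$ still reach $w$ in their local graphs after $\Phi$ is deleted. Indeed, either no edge of $\Phi$ has its head in $W$, or $W$ is a single block and the walks are single edges. So all but at most $f$ gates of $T(w)$ are useful. It follows that $g$ is a leader among the reached gates of $T(w)$. By $(\ast)$, the table of $w$ returns $g$, and so $w\in V_g$. Taking $w\in Y\cap W$ shows that $g$ is a candidate, and hence kept. If there is no such $w$, then $g\in Y$ already; it remains a target, and we count it as kept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
We claim that the current pair $(H,Y)$ always satisfies the following.
\begin{quote}
$(\ast\ast)$ For every $Z$ with $|\Phi\cup Z|\le f$: if $\hat A$ reaches $Y_0$ in $\hat R-\Phi-Z$, then $\hat A$ reaches $Y$ in $H-\Phi-Z$.
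\end{quote}
This holds initially. Consider a stage and a walk from $\hat A$ to $Y$ in $H-\Phi-Z$. If the walk lies in $H'$, it ends in $Y'$. Otherwise, the tail of its first edge outside $H'$ is a useful gate, reachable in $H'-\Phi-Z$. By Lemma~\ref{lem:gate}, a kept gate is reachable too. This proves $(\ast\ast)$. Taking $Z=\emptyset$, and recalling that every target reaches $Y_0$, we see that the final answer is correct.

Now let $Z$ be a nonempty $(A,Y_0)$-frontier of $R-\Phi$ with $|\Phi|+|Z|\le f$. It is also an $(\hat A,Y_0)$-frontier of $\hat R-\Phi$. Initially, $Z$ separates $\hat A$ from $Y$ in $H-\Phi$. At the end it does not, because $A$ reaches $Y_0$ in $R-\Phi$ by Lemma~\ref{lem:closest}(2), and so $Y\cap\hat A\ne\emptyset$. Consider the first stage after which $Z$ fails to separate. Before this stage, $Z$ is an $(\hat A,Y)$-frontier in $H-\Phi$, by $(\ast\ast)$ and Lemma~\ref{lem:move}. After it, some kept gate is reachable from $\hat A$ in $H'-\Phi-Z$. Let $g$ be the gate given by Lemma~\ref{lem:gate}.

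The gate $g$ does not reach $Y$ in $H-\Phi-Z$. In particular $g\notin Y$, so its oracle was queried. Let $Z_g$ be the set of edges of $Z$ in $H^g$ whose tails are reachable from $g$ in $H^g-\Phi-Z$. Then $Z_g$ separates $g$ from $Y$ in $H^g-\Phi$. It is nonempty because $g$ is useful. By Lemma~\ref{lem:closest}(1), it is $Y$-closest in $H-\Phi$, and all $(Z_g,Y)$-walks stay in $H^g$. So $Z_g$ is a frontier for the source $g$ in $H^g-\Phi$. By Lemma~\ref{lem:closest}(2), it is also one in $H^g[V_g]-\Phi$. Therefore the rooted oracle of $g$ outputs $Z_g$.
\end{proof}

\section{Sensitivity Oracle for (s,t)-mincut}\label{sec:final}
The oracle consists of the structure of Theorem~\ref{thm:sweep} and a dictionary that gives the path and position of each flow edge. The dictionary takes $O(\lambda n)$ space. Let $F$ be the set of failed edges.

\paragraph*{Algorithm:} Try every subset $F_1\subseteq F$, and every sequence $(p_1,q_1),\dots,(p_r,q_r)$ of distinct flow edges of $F_1$, including the empty sequence. Put $Y_0=\{t\}\cup\heads(F_1)$. For a set $\Phi$ of edges of $R$, define the following.
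\begin{itemize}
\item $A_0=\{s\}$, viewed as a subpath of $P_1$.
\item For $a\ge1$, $A_a$ is the longest subpath of the flow path of $(p_a,q_a)$ that ends at $p_a$ and has no edge whose reversal is in $\Phi$. Its first vertex is $y_a$.
\item $S_a=\Reach_{R-\Phi}(A_0\cup\dots\cup A_a)=\Reach_{R-\Phi}(\{s,p_1,\dots,p_a\})$.
\end{itemize}
Run \textsc{Search}$(\emptyset)$, where \textsc{Search}$(\Phi)$ does the following for $a=0,1,\dots,r$.
\begin{enumerate}
\item If $a\ge1$ and $y_a\notin S_{a-1}$, stop.
\item Sweep from $A_a$ to $Y_0$. If $A_a$ reaches $Y_0$ in $R-\Phi$, call \textsc{Search}$(\Phi\cup\{z\})$ for each returned edge $z\notin\Phi$, provided $|\Phi|<f$, and then stop.
\end{enumerate}
If the loop finishes without stopping, record the value $\lambda+|\Phi\setminus F|-r$. The answer is the least recorded value.

\paragraph*{The promises hold:} Suppose rounds $0,\dots,a$ have been passed. Then $S_0,\dots,S_a$ avoid $Y_0$, and $y_j\in S_{j-1}$ for $1\le j\le a$. Since $G^\circ$ contains $R$ and the subpaths $A_j$, these sets are admissible cuts. All edges of $R$ that leave them lie in $\Phi$.

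To test whether a vertex $v$ lies in $S_a$, sweep from $A_0,A_1,\dots,A_a$ to $\{v\}$, and halt at the first positive answer. When we sweep from $A_j$ with $j\ge1$, we know that $v\notin S_{j-1}$, so $S_{j-1}$ fulfills the promise. This implements Step 1 of round $a+1$. If that step is passed, $S_a$ fulfills the promise for Step 2.

\begin{lemma}\label{lem:sound}
Whenever a value is recorded, $S_r$ is an $(s,t)$-cut whose capacity in $G-F$ is at most that value.
\end{lemma}
\begin{proof}
We have $s\in S_r$, $S_r\cap Y_0=\emptyset$, and $\delta^+_R(S_r)\subseteq\Phi$. The $r$ failed flow edges $(p_a,q_a)$ leave $S_r$. Now apply \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:complete}
Some recorded value is at most the $(s,t)$-mincut capacity of $G-F$.
\end{lemma}
\begin{proof}
Let $S^*$ be an inclusion-maximal $(s,t)$-mincut of $G-F$. Put $X=V\setminus S^*$, $F_1=F\cap\delta^+_G(S^*)$, and $Z^*=\delta^+_R(S^*)$. Then
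\[\lambda+|Z^*|=c(S^*,G)=c(S^*,G-F)+|F_1|\le\lambda+f,\]
so $|Z^*|\le f$. If $Y_0\subseteq X'\subsetneq X$, then $d_{G-F}(X')>d_{G-F}(X)$ by maximality, and all of $F_1$ enters $X'$. Hence $X$ is $Y_0$-tight in $G$. On these sets $d_G=\lambda+d_R$, so $X$ is $Y_0$-tight in $R$. By Lemma~\ref{lem:tight}, $Z^*$ is $Y_0$-closest in $R$, and every vertex of $X$ reaches $Y_0$ in $R[X]$.

\emph{Choice of the sequence.} For each flow edge $(p,q)\in F_1$, consider the maximal subpath of its flow path that lies in $S^*$ and ends at $p$. Start with $A_0^*=\{s\}$ and $S^*_0=\Reach_{R-Z^*}(s)$. As long as some unchosen flow edge of $F_1$ has a subpath whose first vertex lies in $S^*_{a-1}$, choose it as $(p_a,q_a)$. Call its subpath $A_a^*$, and put $S^*_a=S^*_{a-1}\cup\Reach_{R-Z^*}(A^*_a)$. Suppose $r$ edges are chosen and $r'$ are not. Let $Z_a$ be the set of edges of $Z^*$ with tails in $S_a^*$.

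The subpath of an unchosen edge starts outside $S_r^*$, and so not at $s$. It is therefore preceded by a flow edge entering $S^*$. The reversal of that edge lies in $Z^*\setminus Z_r$ and not in $F$. Distinct unchosen edges give distinct reversed edges. By \eqref{eq:res},
\begin{equation}\label{eq:value}
\lambda+|Z_r\setminus F|-r\ \le\ \lambda+|Z^*\setminus F|-r'-r\ =\ c(S^*,G-F).
\end{equation}

\emph{Progress of the search.} Consider a call \textsc{Search}$(\Phi)$ with $\Phi\subseteq Z_r$, for this $F_1$ and this sequence. We show by induction that, if it passes round $a$, then $Z_a\subseteq\Phi$ and $S_a=S_a^*$.

Suppose the call enters round $a$. If $a\ge1$, the first vertex of $A_a^*$ lies in $S_{a-1}^*$. Either it is $s$, or the reversal of the preceding flow edge lies in $Z_{a-1}\subseteq\Phi$. No edge inside $S^*$ lies in $\Phi$. Hence $A_a=A_a^*$, and Step 1 is passed.

Let $Z$ be the set of edges of $Z^*\setminus\Phi$ whose tails are reachable from $A_a$ in $R-Z^*$. Then $Z\subseteq Z_r$, and $Z$ separates $A_a$ from $Y_0$ in $R-\Phi$. By Lemma~\ref{lem:closest}(1), it is an $(A_a,Y_0)$-frontier of $R-\Phi$. If $Z=\emptyset$, the round is passed, with $Z_a\subseteq\Phi$ and $S_a=S_a^*$. Otherwise $A_a$ reaches $Y_0$ in $R-\Phi$. Since $|\Phi|+|Z|\le f$, the sweep returns an edge of $Z$.

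So the call either records a value or makes a call with a larger subset of $Z_r$. Starting from $\Phi=\emptyset$, some call with $\Phi\subseteq Z_r$ therefore records a value. By \eqref{eq:value}, this value is at most $c(S^*,G-F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the answer is correct, and the set $S_r$ of a call that attains it is an $(s,t)$-mincut of $G-F$. The number of choices of $F_1$ and of the sequence depends only on $f$. Each search has depth at most $f$. A call makes $O(f^2)$ sweeps and has $(\log n)^{O(f^3+f/\eps)}$ children. So the query time is $(\log n)^{O(f^4+f^2/\eps)}$. The space bound is that of Theorem~\ref{thm:sweep}, and every part of the structure is built in expected polynomial time.

Membership in $S_r$ takes $\tO(1)$ time per vertex, so $S_r$ can be listed in $\tO(n)$ time. To list its outgoing edges, split the flow paths at the edges whose reversals lie in $\Phi$. This gives at most $\lambda+f$ subpaths. The set $S_r$ meets each of them in a prefix, which binary search finds. Every other edge leaving $S_r$ lies in $\Phi$ or has its reversal in $\Phi$, and can be tested directly. After discarding the edges of $F$, we obtain the edges of the mincut in $\tO(\lambda)$ time.
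\end{proof}

\end{document}
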